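\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[marginratio=1:1,height=597pt,width=455pt,tmargin=117pt]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
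\title[Socles of supersingular representations]{On the socles of irreducible supersingular representations of $\GL_{2}(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field of odd residual characteristic $p$. When $F$ is a ramified extension of $\Qp$ of any residue degree, we show that the direct sum of the Serre weights of a generic irreducible mod $p$ Galois representation is the socle of infinitely many irreducible admissible supersingular representations of $\GL_{2}(F)$. When $F$ has characteristic $p$, we determine all the socles of such representations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $F$ be a non-archimedean local field with ring of integers $\OO$, residual characteristic $p$, residue degree $f$ and absolute ramification index $e$. The supersingular representations of $\GL_{2}(F)$ over $\overline{\mathbb{F}}_{p}$, introduced by Barthel and Livn\'e \cite{bl94}, have been classified only for $F=\Qp$ \cite{bre03}. The first invariant of such a representation is its socle under $K=\GL_{2}(\OO)$, and this invariant is the one predicted by Serre's weight conjecture. If $F$ is $p$-adic and $\rho$ is a two-dimensional irreducible mod $p$ representation of its Galois group, the conjecture attaches to $\rho$ a set $W(\rho)$ of irreducible representations of $K$ \cite{bdj10,sch08,gls15}. A basic test for a mod $p$ Langlands correspondence is then the following question: is $\bigoplus_{\sigma\in W(\rho)}\sigma$ the socle of an \emph{irreducible} admissible supersingular representation?

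For generic $\rho$, Breuil and Pa\v{s}k\=unas answer this positively when $F$ is unramified \cite{bp12}. Their proof of irreducibility relies on Witt vectors. For ramified $F$, Schein gives a positive answer when $f=2$ \cite{sch23}, and an irreducibility criterion when $f=1$ \cite{sch11}. To our knowledge, the question has remained open for ramified fields with $f\neq2$. A way to obtain irreducibility without Witt vectors is provided by the \emph{cyclic diagrams} of Sheth \cite{she22}. There, the action of $\Pi=\mat{0}{1}{\varpi}{0}$ is chosen so that each weight of the socle leads to the next one along a cycle. Following the cycle proves irreducibility, and the scalar picked up on the way distinguishes infinitely many representations. The socles obtained in \cite{she22} have length $f$ or $2f$, whereas a generic $W(\rho)$ has $(2e)^{f}$ elements.

In this note, we apply the same idea to a prescribed socle. Besides the passages between weights that are visible on the pro-$p$ Iwahori invariants, we create further ones by changing $\Pi$ deeper inside an injective envelope. For ramified $F$, a change on the second socle layer is enough to connect all of $W(\rho)$. This answers the question above for every ramified $F$ and every generic irreducible $\rho$ (see Theorem \ref{serrethm}). In characteristic $p$, changes at unbounded depth connect any two weights, and we obtain a complete classification of the socles of irreducible admissible supersingular representations: three elementary necessary conditions turn out to be sufficient (see Lemma \ref{conditions} and Theorem \ref{classification}). For multiplicity-free socles, the classification carries over to all sufficiently ramified $p$-adic fields. For those fields, it answers the question for every irreducible $\rho$, generic or not (see Corollary \ref{closefields}). The cases that we do not reach are listed in Remark \ref{open}.

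Several of our tools have earlier sources. Gluing inside injective envelopes is due to Pa\v{s}k\=unas \cite{pas04}, and Hu exploits the freedom in $\Pi$ beyond the pro-$p$ Iwahori invariants in \cite{hu10}. Invariant vectors of the kind used in Lemma \ref{secondarrow} appear in the work of Schein \cite{sch11} and Hendel \cite{hen19}, and the nilpotence in Lemma \ref{nilpotent} goes back to Hu \cite{hu12}. In another direction, cyclic diagrams lead to non-admissible irreducible representations for $f>1$ \cite{gls23}; such representations have recently been found for totally ramified fields as well \cite{ls26,hua26}.

\medskip
\noindent\textbf{Notation and convention}: We assume $p>2$ and write $k=\overline{\mathbb{F}}_{p}$ and $q=p^{f}$. We fix a uniformizer $\varpi$ and an embedding of the residue field $\Fq$ in $k$, and set $e=\infty$ if $F$ has characteristic $p$. Put $G=\GL_{2}(F)$ and $\Gamma=\GL_{2}(\Fq)$. The principal congruence subgroups of $K$ are $K(n)$, the upper triangular Iwahori subgroup is $I$, and its pro-$p$ radical is $I(1)$. Let $N=\langle I,\Pi\rangle$, and let $H$ be the group of diagonal matrices with Teichm\"uller entries. Set
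\[
u(b)=\mat{1}{b}{0}{1},\quad s=\mat{0}{1}{1}{0},\quad t=s\Pi=\mat{\varpi}{0}{0}{1},\quad T_{s}=\sum_{\lambda\in\Fq}u([\lambda])s,\quad U=T_{s}\Pi .
\]
Representations are smooth and over $k$. The central element $\varpi$ always acts trivially, which can be arranged by an unramified twist. For a character $\chi$ of $H$, viewed also as a character of $I$, we write $\chi^{s}$ for its conjugate by $s$ and $\pi_{\chi}$ for the $\chi$-eigenspace of $H$ in $\pi$. The operators $\Pi$, $s$ and $T_{s}$ send $\pi_{\chi}$ to $\pi_{\chi^{s}}$, so $U$ preserves $\pi_{\chi}$. Let $\alpha$ be the character $\mathrm{diag}([x],[y])\mapsto x/y$.

The irreducible representations of $K$ are called \emph{weights}. They are the representations
\[
\sigma=F(\bm a,\bm b)=\bigotimes_{i=0}^{f-1}\big(\Sym^{r_{i}}k^{2}\otimes{\det}^{b_{i}}\big)^{(p^{i})},\qquad r_{i}=a_{i}-b_{i}\in\{0,\dots,p-1\},
\]
and $\sigma$ depends only on $\bm r$ and on $\sum b_{i}p^{i}$ modulo $q-1$. Let $\chi(\sigma)$ be the character of the line $\sigma^{I(1)}$. We call $\sigma$ \emph{regular} if $\chi(\sigma)\neq\chi(\sigma)^{s}$. The other weights are the characters $\eta$ of $\Gamma$ and the twists $\St\otimes\eta$ of the Steinberg representation. We identify $\mathrm{Hom}_{K}(\sigma,\pi)$ with the space $L_{\sigma}(\pi)$ of $I(1)$-invariants in the $\sigma$-isotypic part of the $K$-socle of $\pi$. For a subset $J\subseteq\ZZ/f\ZZ$ with indicator function $1_{J}$, put $\sigma_{J}=F(\bm a',\bm b')$, where
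\[
(a_{i}',b_{i}')=\begin{cases}(a_{i}-1_{J}(i),\ b_{i})&\text{if }i+1\notin J,\\ (b_{i}+p-1,\ a_{i}-1_{J}(i)+1)&\text{if }i+1\in J,\end{cases}
\]
provided that this is a weight. We write $\sigma^{[s]}$ for $\sigma_{\ZZ/f\ZZ}$. The following facts are in \cite[\S2]{bp12} and \cite{bl94}.
\begin{itemize}
\item[(F1)] Let $\sigma$ be regular and $\chi=\chi(\sigma)$. Then $\Ind_{I}^{K}\chi$ and $\Ind_{I}^{K}\chi^{s}$ are multiplicity-free and have the same set $\JH(\sigma)$ of constituents, namely the pairwise distinct weights $\sigma_{J}$. If $\phi$ is the canonical generator of $\Ind_{I}^{K}\chi^{s}$, then the socle of $\Ind_{I}^{K}\chi^{s}$ is $\sigma$ and is generated by $T_{s}\phi$. Also $\chi(\sigma^{[s]})=\chi^{s}$.
\item[(F2)] If $\chi=\chi(\eta)$, then $\Ind_{I}^{K}\chi=\eta\oplus(\St\otimes\eta)$. Hence $\pi^{I(1)}_{\chi}=L_{\eta}(\pi)\oplus L_{\St\otimes\eta}(\pi)$, and $T_{s}$ acts on the two summands by $0$ and $-\eta(s)$.
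\item[(F3)] If $\pi$ is a representation of $G$, the Hecke operator $T$ acts on $L_{\sigma}(\pi)$ as $U$ when $\dim\sigma>1$, and as $(T_{s}+\eta(s))\Pi$ when $\sigma=\eta$. An irreducible admissible $\pi$ is supersingular if and only if $T$ is nilpotent on every $L_{\sigma}(\pi)$.
\end{itemize}

\section{Gluings}
Fix a non-zero finite sum of weights $S=\bigoplus_{\sigma}\sigma^{\oplus m_{\sigma}}$. Let $\Omega$ be its injective envelope among smooth representations of $K$, and put $V=\Omega^{I(1)}$ and $L_{\sigma}=L_{\sigma}(\Omega)$. The spaces $\Omega^{K(n)}$ are finite-dimensional, and $\Omega|_{I}$ is an injective envelope of $V$. Frobenius reciprocity, injectivity and (F1) give
\begin{equation}\label{Vchi}
\dim V_{\chi}=\sum_{\tau}m_{\tau}[\Ind_{I}^{K}\chi:\tau]=\dim V_{\chi^{s}},\qquad T_{s}V_{\chi(\sigma)^{s}}=L_{\sigma}\ \text{ for regular }\sigma .
\end{equation}

\begin{definition}
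A \emph{partial gluing} is an $I$-stable subspace $E$ with $V\subseteq E\subseteq\Omega$, together with an extension to $N$ of the action of $I$ on $E$. It is a \emph{gluing} if $E=\Omega$. We refer to it by the involution through which $\Pi$ acts.
\end{definition}

Since $G$ is the amalgam of $K\varpi^{\ZZ}$ and $N$ along $I\varpi^{\ZZ}$, a gluing makes $\Omega$ an admissible representation of $G$.

\begin{lemma}\label{extension}
\begin{enumerate}
\item Every partial gluing extends to a gluing.
\item Suppose that, for a given gluing, every non-zero vector of every $L_{\sigma}$ generates a $G$-subrepresentation containing $S$. Then the $G$-subrepresentation generated by $S$ is irreducible and admissible, with socle $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is the argument of \cite[\S9]{bp12}. Let $\Omega'$ be the injective envelope of $E$ as a representation of $N/\varpi^{\ZZ}$. The normal pro-$p$ subgroup $I(1)$ has index prime to $p$ in this group, so $\Omega'^{I(1)}=E^{I(1)}$. Thus $\Omega'|_{I}$ is an injective envelope of $E$, and it is isomorphic to $\Omega|_{I}$ by a map which is the identity on $E$.

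(2) A non-zero subrepresentation of $\Omega$ meets some $L_{\sigma}$, hence contains $S$.
\end{proof}

\begin{lemma}\label{perturb}
Let $\Pi$ be a gluing, and let $V\subseteq E\subseteq E'$ be $N$-stable subspaces such that $I(1)$ acts trivially on $E'/E$. For every $H$-equivariant linear map $\varphi:E'/E\to V$, there is a gluing $\Pi'$ such that
\[
\Pi'x=\Pi x+\varphi(\Pi x)-\Pi\varphi(x)\qquad\text{for all }x\in E'.
\]
In particular, $\Pi'=\Pi$ on $E$.
\end{lemma}
\begin{proof}
The map $1+\varphi$ is an $I$-automorphism of $E'$ with inverse $1-\varphi$. Apply Lemma \ref{extension} (1) to the partial gluing $(1+\varphi)\Pi(1-\varphi)$ on $E'$.
\end{proof}

\begin{lemma}\label{conditions}
Consider the following conditions on $S$.
\begin{itemize}
\item[(a)] The weights occurring in $S$ have the same central character.
\item[(b)] If $\sigma$ is regular and $m_{\sigma}>0$, then $m_{\tau}>0$ for some $\tau\in\JH(\sigma)\setminus\{\sigma\}$.
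\item[(c)] One has $m_{\eta}=m_{\St\otimes\eta}$ for every character $\eta$ of $\Gamma$.
\end{itemize}
They hold if $S$ is the socle of an irreducible admissible supersingular representation. Conversely, if they hold, there is a partial gluing on $V$ which exchanges $L_{\eta}$ and $L_{\St\otimes\eta}$ for all $\eta$, and for which $T$ is nilpotent on every $L_{\sigma}$.
\end{lemma}
\begin{proof}
Let $\pi$ be irreducible admissible supersingular with socle $S$. It has a central character, which gives (a). For $\sigma$ as in (b), choose $0\neq y\in L_{\sigma}(\pi)$ with $Uy=0$. By (F1), $\Pi y$ generates a non-zero quotient of $(\Ind_{I}^{K}\chi(\sigma)^{s})/\sigma$, and any weight $\tau$ in the socle of this quotient will do. For (c), write the involution $\Pi$ of $L_{\eta}(\pi)\oplus L_{\St\otimes\eta}(\pi)$ as a block matrix $\mat{A}{B}{C}{D}$. By (F2) and (F3), the blocks $A$ and $D$ are nilpotent. Hence $BC=1-A^{2}$ and $CB=1-D^{2}$ are invertible, and the two summands have the same dimension.

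For the converse, we have to define an involution of $V$ sending each $V_{\chi}$ to $V_{\chi^{s}}$. On $L_{\eta}\oplus L_{\St\otimes\eta}$, take any involution exchanging the summands; then $T=0$ on both. Now let $\chi=\chi(\sigma)$ with $\sigma$ regular, and put $m=m_{\sigma}$, $m'=m_{\sigma^{[s]}}$. The operator $T_{s}$ kills $L_{\sigma}$ and $L_{\sigma^{[s]}}$. So by (\ref{Vchi}) there are bases
\[
(x_{1},\dots,x_{m},\tilde y_{1},\dots,\tilde y_{m'},z_{1},\dots,z_{l})\ \text{ of }V_{\chi},\qquad (y_{1},\dots,y_{m'},\tilde x_{1},\dots,\tilde x_{m},z_{1}',\dots,z_{l}')\ \text{ of }V_{\chi^{s}},
\]
in which the $x_{j}=T_{s}\tilde x_{j}$ span $L_{\sigma}$, the $y_{j}=T_{s}\tilde y_{j}$ span $L_{\sigma^{[s]}}$, and $T_{s}$ kills the $z_{j}$ and the $z_{j}'$. We let $\Pi$ match these two bases. Match $x_{j}$ with $\tilde x_{j+1}$ for $j<m$, and $y_{j}$ with $\tilde y_{j+1}$ for $j<m'$. If $m,m'>0$, match $x_{m}$ with $y_{m'}$. If only one of $m,m'$ is positive, then $l>0$ by (b), and we match $x_{m}$ with $z_{1}'$, or $y_{m'}$ with $z_{1}$. Match the remaining vectors arbitrarily. Then $T$ is a nilpotent Jordan block on each of $L_{\sigma}$ and $L_{\sigma^{[s]}}$.
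\end{proof}

\section{Cyclic sets of weights}
In this section we assume $e\geq2$. If $\sigma=F(\bm a,\bm b)$ and $r_{i}\geq2$, let $\sigma^{(i)}$ be the weight obtained by replacing $(a_{i},b_{i})$ with $(a_{i}-1,b_{i}+1)$. Thus $\chi(\sigma^{(i)})=\chi(\sigma)\alpha^{-p^{i}}$.

\begin{definition}\label{cyclicset}
Let $\Sigma$ be a non-empty set of regular weights, and let $\delta:\Sigma\to\Sigma$ be a map such that, for all $\sigma\in\Sigma$,
\[
\delta(\sigma)\in\JH(\sigma)\setminus\{\sigma\},\qquad\text{and}\qquad\delta(\sigma)=\sigma^{[s]}\ \Longrightarrow\ \delta(\sigma^{[s]})=\sigma .
\]
Draw an arrow \emph{of the first kind} $\sigma\to\delta(\sigma)$ for each $\sigma\in\Sigma$, and an arrow \emph{of the second kind} $\sigma\to\sigma^{(i)}$ whenever both weights lie in $\Sigma$. We say that $\Sigma$ is \emph{cyclic} if, for some such $\delta$, every weight of $\Sigma$ can be reached from every other one along arrows.
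\end{definition}

The cyclic diagrams of \cite{she22} use arrows of the first kind only. The next lemma accounts for the second kind. Fix $\Sigma$, take $S=\bigoplus_{\sigma\in\Sigma}\sigma$, and choose a basis vector $v_{\sigma}$ of each line $L_{\sigma}$. For an arrow $\sigma\to\sigma^{(i)}$, let $x_{\sigma,i}\in\sigma$ be the $H$-eigenvector of character $\chi(\sigma^{(i)})$ with
\[
u(b)x_{\sigma,i}=x_{\sigma,i}+\bar b^{p^{i}}v_{\sigma}\qquad(b\in\OO).
\]
It is obtained from $v_{\sigma}$ by replacing the monomial $X^{r_{i}}$ with $X^{r_{i}-1}Y$ in the $i$-th factor.

\begin{lemma}\label{secondarrow}
For any gluing with $Uv_{\sigma}=0$, one has $Ux_{\sigma,i}\in kv_{\sigma^{(i)}}$.
\end{lemma}
\begin{proof}
Put $\chi=\chi(\sigma)$, $y=\Pi x_{\sigma,i}$, $y_{0}=\Pi v_{\sigma}$ and $w=T_{s}y=Ux_{\sigma,i}$. Conjugation by $\Pi$ gives
\begin{equation}\label{actiony}
gy=y+\bar c^{p^{i}}y_{0}\qquad\text{for }g=\mat{a}{b}{\varpi c}{d}\in I(1).
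\end{equation}
In particular, $K(2)$ fixes $y$. As $e\geq2$, the Teichm\"uller map $\Fq\to\OO/\varpi^{2}$ is a ring homomorphism, so $\Gamma$ is a subgroup of $K/K(2)$ complementary to $K(1)/K(2)$. By (\ref{actiony}), the upper triangular subgroup of $\Gamma$ acts on $y$ through $\chi(\sigma^{(i)})^{s}$. By (F1), either $w=0$, or $w$ is a highest weight vector generating $\sigma^{(i)}$ under $\Gamma$. It therefore suffices to show that $K(1)$ fixes $w$.

Let $g=1+\varpi A\in K(1)$. The lower left entry of $(u(\lambda)s)^{-1}\bar A\,u(\lambda)s$ is a polynomial $P(\lambda)$ of degree at most $2$, and (\ref{actiony}) gives
\[
(g-1)w=\sum_{\lambda\in\Fq}P(\lambda)^{p^{i}}u([\lambda])s\,y_{0}.
\]
Consider the vectors $\phi_{l}=\sum_{\lambda}\lambda^{l}u([\lambda])s\phi$ of $\Ind_{I}^{K}\chi^{s}$. The map $\Ind_{I}^{K}\chi^{s}\to\Omega$ sending $\phi$ to $y_{0}$ kills $\phi_{0}=T_{s}\phi$, so it kills the socle $\sigma$. Put $r=\sum r_{j}p^{j}$, and let $l\in\{p^{i},2p^{i}\}$. Then $0<l<r<q-1$, because $r_{i}\geq2$ and both $\sigma$ and $\sigma^{(i)}$ are regular. Hence $\phi_{l}$ spans the $\chi\alpha^{-l}$-eigenspace of $\Ind_{I}^{K}\chi^{s}$. This character occurs in $\sigma$, again because $r_{i}\geq2$, so $\phi_{l}$ lies in the socle. It follows that $(g-1)w=0$.
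\end{proof}

\begin{theorem}\label{cyclicthm}
Assume $e\geq2$, and let $\Sigma$ be a cyclic set. Then $\bigoplus_{\sigma\in\Sigma}\sigma$ is the socle of an irreducible admissible supersingular representation of $G$. If there is an arrow of the second kind, it is the socle of infinitely many non-isomorphic ones.
\end{theorem}
\begin{proof}
Write $\Omega=\bigoplus_{\tau\in\Sigma}\Omega_{\tau}$, where $\Omega_{\tau}$ is the injective envelope of $\tau$. By (F1) and (F2), the space $V_{\chi}$ is zero if $\chi=\chi^{s}$. Otherwise it has a basis $v_{\chi,\tau}\in\Omega_{\tau}$, indexed by the constituents $\tau\in\Sigma$ of $\Ind_{I}^{K}\chi$, and we may take $v_{\chi(\sigma),\sigma}=v_{\sigma}$. Define a partial gluing on $V$ by matching the bases of $V_{\chi}$ and $V_{\chi^{s}}$ in such a way that
\[
\Pi v_{\sigma}=v_{\chi(\sigma)^{s},\delta(\sigma)}\qquad\text{for all }\sigma\in\Sigma .
\]
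The requirements for $\sigma$ and $\sigma^{[s]}$ are compatible by the implication in Definition \ref{cyclicset}. The $K$-span of $\Pi v_{\sigma}$ lies in $\Omega_{\delta(\sigma)}$, so it contains $v_{\delta(\sigma)}$ and does not contain $v_{\sigma}$. As $Uv_{\sigma}=T_{s}\Pi v_{\sigma}$ lies in this span and in $L_{\sigma}$, we get $Uv_{\sigma}=0$. Extend $\Pi$ to a gluing.

The vectors $x_{\sigma,i}$ and $\Pi x_{\sigma,i}$, over all arrows of the second kind, are linearly independent modulo $V$. Indeed, $u(\OO)$ fixes $V$ and the $\Pi x_{\sigma,i}$, while the functions $b\mapsto\bar b^{p^{i}}v_{\sigma}$ are linearly independent. So a relation cannot involve any $x_{\sigma,i}$, and after applying $\Pi$ we see that it is trivial. Lemma \ref{perturb}, with $E=V$, now allows us to add to each $\Pi x_{\sigma,i}$ an arbitrary vector $z\in V_{\chi(\sigma^{(i)})^{s}}$. This adds $T_{s}z$ to $Ux_{\sigma,i}$. By Lemma \ref{secondarrow} and (\ref{Vchi}), for any scalars $c_{\sigma,i}\in k^{\times}$ we may thus arrange that
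\[
Ux_{\sigma,i}=c_{\sigma,i}v_{\sigma^{(i)}}
\]
for all arrows of the second kind, without changing $\Pi$ on $V$. A subrepresentation containing the source of an arrow then contains its target. Since $\Sigma$ is cyclic, Lemma \ref{extension} (2) gives an irreducible admissible representation with socle $S$. It is supersingular by (F3).

Finally, fix an arrow $\sigma\to\sigma^{(i)}$. Take $c_{\sigma,i}=c$ and all the other scalars equal to $1$, and call the resulting representation $\pi_{c}$. Complete this arrow to a cycle by a shortest path from $\sigma^{(i)}$ to $\sigma$. Each arrow $\tau\to\tau'$ of the cycle is realized by an element of $k[G]$, independent of $c$, which sends $v_{\tau}$ to $v_{\tau'}$, or to $cv_{\tau'}$ in the case of the fixed arrow. The product of these elements acts on the line $L_{\sigma}(\pi_{c})$ by $c$. Hence the $\pi_{c}$, for $c\in k^{\times}$, are pairwise non-isomorphic.
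\end{proof}

\section{Serre weights}
Let $F$ be a finite extension of $\Qp$, and let $\rho$ be a two-dimensional irreducible representation of its absolute Galois group over $k$. On inertia, $\rho$ is $\omega^{n}\oplus\omega^{qn}$, where $\omega$ is a fundamental character of level $2f$ compatible with $\Fq\subset k$. We recall the set $W(\rho)$ from \cite{sch08} and \cite[\S4]{gls15}. A weight $F(\bm a,\bm b)$ belongs to $W(\rho)$ if and only if there are integers $h_{0},\dots,h_{f-1}$ such that $h_{i}$ or $-h_{i}$ lies in $\{r_{i}+2-e,\,r_{i}+4-e,\dots,r_{i}+e\}$ for each $i$, and
\begin{equation}\label{recipe}
n\equiv\sum_{i=0}^{f-1}p^{i}\Big(\frac{a_{i}+b_{i}+e+h_{i}}{2}+q\,\frac{a_{i}+b_{i}+e-h_{i}}{2}\Big)\pmod{q^{2}-1}.
\end{equation}

\begin{definition}
We call $\rho$ \emph{generic} if $n\equiv1+\sum_{i=0}^{f-1}\mu_{i}p^{i}\pmod{q+1}$ with $e\leq\mu_{i}\leq p-1-e$ for all $i$.
\end{definition}

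For $e=1$ this is the condition of \cite{bp12}. Generic representations exist when $e\leq(p-1)/2$, which is also the range treated in \cite{sch23}. From now on $\rho$ is generic. We extend any $\bm\kappa\in\ZZ^{f}$ to all integer indices by the rule $\kappa_{i+f}=1-\kappa_{i}$. A \emph{vertex} is a pair
\[
(\bm\kappa,\bm d)\in\{0,1\}^{f}\times\{0,\dots,2e-1\}^{\ZZ/f\ZZ}\qquad\text{with }d_{i}\equiv\kappa_{i-1}+\kappa_{i}\pmod2\text{ for all }i.
\]
Note that $\sum d_{i}$ is odd. For $0\leq i<f$, attach to a vertex the integers
\begin{equation}\label{hr}
h_{i}=\mu_{i}-p\kappa_{i}+\kappa_{i-1},\qquad r_{i}=\begin{cases}d_{i}+\mu_{i}-e&\text{if }\kappa_{i}=0,\\ d_{i}+p-1-\mu_{i}-e&\text{if }\kappa_{i}=1.\end{cases}
\end{equation}

\begin{lemma}\label{vertices}
For each vertex there is a unique weight $\sigma(\bm\kappa,\bm d)$ satisfying (\ref{recipe}) with the values (\ref{hr}). These weights are regular, and $(\bm\kappa,\bm d)\mapsto\sigma(\bm\kappa,\bm d)$ is a bijection from the set of vertices onto $W(\rho)$.
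\end{lemma}
\begin{proof}
Modulo $q+1$, the congruence (\ref{recipe}) reads $n\equiv\sum h_{i}p^{i}$. If this holds and $h_{i}\equiv r_{i}+e\pmod 2$ for all $i$, then (\ref{recipe}) holds for exactly one value of $\sum b_{i}p^{i}$ modulo $q-1$. The solutions $\bm h$ of $n\equiv\sum h_{i}p^{i}\pmod{q+1}$ are given by the first formula of (\ref{hr}), with $\bm\kappa\in\ZZ^{f}$ arbitrary, and
\begin{equation}\label{sumh}
\sum h_{i}p^{i}=1+\sum\mu_{i}p^{i}-(q+1)\kappa_{f-1}.
\end{equation}

Suppose that $\bm h$ comes from a weight of $W(\rho)$, so that $|h_{i}|\leq p-1+e$. The half-integers $\nu_{i}=\kappa_{i}-\frac12$ satisfy $\nu_{i+f}=-\nu_{i}$. For $0\leq i<f$ we have
\[
|p\nu_{i}-\nu_{i-1}|=\big|\mu_{i}-\tfrac{p-1}{2}-h_{i}\big|\leq\tfrac32(p-1),
\]
and the left side is $f$-periodic in $i$. If $\max|\nu_{i}|\geq\frac32$, this forces $\nu_{i-1}=\nu_{i}$ at every index where the maximum is attained, which contradicts $\nu_{i-f}=-\nu_{i}$. So $\bm\kappa\in\{0,1\}^{f}$.

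For such $\bm\kappa$, put $\varepsilon_{i}=|\kappa_{i}-\kappa_{i-1}|$. Then $|h_{i}|$ equals $\mu_{i}+\varepsilon_{i}$ if $\kappa_{i}=0$, and $p-1-\mu_{i}+\varepsilon_{i}$ if $\kappa_{i}=1$. In particular $|h_{i}|\geq e$, so the condition linking $h_{i}$ and $r_{i}$ becomes $r_{i}\in\{|h_{i}|-e,\,|h_{i}|-e+2,\dots,|h_{i}|+e-2\}$. These are exactly the values in (\ref{hr}). They satisfy $d_{i}\leq r_{i}\leq p-2$, and $\bm d\neq\bm0$. Hence the weights $\sigma(\bm\kappa,\bm d)$ exist, are regular, and exhaust $W(\rho)$.

Suppose that two vertices give the same weight. Then $h_{i}\equiv h_{i}'\pmod2$, so $\kappa_{i-1}+\kappa_{i}\equiv\kappa_{i-1}'+\kappa_{i}'\pmod 2$. Subtracting the two congruences (\ref{recipe}) gives $\sum(h_{i}-h_{i}')p^{i}\equiv0\pmod{2(q+1)}$, so $\kappa_{f-1}=\kappa_{f-1}'$ by (\ref{sumh}). Thus $\bm\kappa=\bm\kappa'$, and then $\bm d=\bm d'$.
\end{proof}

\begin{lemma}\label{moves}
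Let $\sigma=\sigma(\bm\kappa,\bm d)$.
\begin{enumerate}
\item If $d_{i}\geq2$, then $\sigma^{(i)}$ corresponds to the vertex obtained by lowering $d_{i}$ by $2$.
\item If $d_{i}\geq1$ for all $i\in J$, then $\sigma_{J}=\sigma(\bm\kappa',\bm d')$, where
\[
(\kappa_{i}',d_{i}')=\begin{cases}(\kappa_{i},\ d_{i}-1_{J}(i))&\text{if }i+1\notin J,\\ (1-\kappa_{i},\ 2e-1-d_{i}+1_{J}(i))&\text{if }i+1\in J.\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because neither $a_{i}+b_{i}$ nor $h_{i}$ changes. In (2), the pair $(\bm\kappa',\bm d')$ is a vertex, and (\ref{hr}) attaches to it the tuple $\bm r$ of $\sigma_{J}$. It remains to check (\ref{recipe}). Extend $a_{i}$ and $b_{i}$ periodically, and put $h_{i+f}=-h_{i}$. The right side of (\ref{recipe}) is then $\sum_{i=0}^{2f-1}p^{i}(a_{i}+b_{i}+e+h_{i})/2$. Let $\Delta_{i}=\kappa_{i}'-\kappa_{i}$. Under the change in (2), $a_{i}+b_{i}$ increases by $p1_{J}(i+1)-1_{J}(i)$, and $h_{i}$ increases by $\Delta_{i-1}-p\Delta_{i}$. So the coefficient of $p^{i}$ increases by $pc_{i}-c_{i-1}$, where $c_{i}=(1_{J}(i+1)-\Delta_{i})/2$ is a $2f$-periodic sequence of integers. The total change is $c_{-1}(q^{2}-1)$.
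\end{proof}

\begin{theorem}\label{serrethm}
Let $F$ be a ramified finite extension of $\Qp$, and let $\rho$ be irreducible and generic. Then $\bigoplus_{\sigma\in W(\rho)}\sigma$ is the socle of infinitely many non-isomorphic irreducible admissible supersingular representations of $\GL_{2}(F)$.
\end{theorem}
\begin{proof}
By Theorem \ref{cyclicthm}, it is enough to show that $W(\rho)$ is cyclic and has an arrow of the second kind. We identify weights with vertices, and call $\bm\kappa$ the \emph{class} of $(\bm\kappa,\bm d)$. Each class contains one \emph{high} vertex, with all $d_{i}\in\{2e-2,2e-1\}$, and one \emph{low} vertex, with all $d_{i}\in\{1,2\}$. Since $e\geq2$, arrows of the second kind exist. They lead from the high vertex to every vertex of its class, and from any vertex without zero entry to the low vertex of its class. By Lemma \ref{moves} (2), the involution $\sigma\mapsto\sigma^{[s]}$ exchanges the low vertex of the class $\bm\kappa$ and the high vertex of the class $\bm1-\bm\kappa$.

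Put $\delta(\sigma)=\sigma^{[s]}$ if $\sigma$ is high or low. If $f=1$, use the same formula for all $\sigma$; this is possible because $d_{0}$ is odd. In all other cases, put $\delta(\sigma)=\sigma_{\{j\}}$. This changes the coordinate $\kappa_{j-1}$ and replaces $(d_{j-1},d_{j})$ with $(2e-1-d_{j-1},d_{j}-1)$. The index $j$ is chosen as follows.
\begin{itemize}
\item[(i)] If $\bm d$ has a zero entry and an entry $\geq2$, choose $j$ with $d_{j}\geq2$ such that the least $l\geq1$ with $d_{j-l}=0$ is as small as possible.
\item[(ii)] If $\bm d$ has a zero entry and no entry $\geq2$, choose $j$ with $(d_{j-1},d_{j})=(0,1)$.
\item[(iii)] If $\bm d$ has no zero entry, choose $j$ with $d_{j-1}=1$ and $d_{j}\geq2$ if there is one, and any $j$ otherwise.
\end{itemize}
The map $\delta$ satisfies the requirements of Definition \ref{cyclicset}. We check connectedness in three steps.

First, every vertex leads to one without zero entry. In case (ii), applying $\delta$ puts us in case (i). In case (i) with $l=1$, applying $\delta$ lowers the number of zeros and creates an entry $2e-1$. In case (i) with $l>1$, minimality gives $d_{j-1}=1$. Then $\delta$ replaces this entry with $2e-2\geq2$ and creates no zero, so the minimal $l$ decreases. The claim follows by induction.

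Second, a vertex of class $\bm\kappa$ without zero entry leads to all the vertices of the classes $\bm\kappa$ and $\bm1-\bm\kappa$. Indeed, it leads to the low vertex of $\bm\kappa$, then to the high and the low vertex of $\bm1-\bm\kappa$, and then to the high vertex of $\bm\kappa$. This finishes the proof if $f=1$.

Third, let $f\geq2$. We show that the high vertex of $\bm\kappa$ leads to the high vertex of the class obtained by changing any one coordinate $\kappa_{i}$. Lower $d_{i}$ to $0$ or $1$, keeping the other entries. If the resulting vertex is not low, then (i) or (iii) selects $j=i+1$. So $\delta$ changes $\kappa_{i}$ and produces a vertex without zero entry, and the second step applies. The resulting vertex can be low only if $i$ is the unique index modulo $f$ with $\kappa_{i-1}\neq\kappa_{i}$. In that case, change $\kappa_{i-1},\kappa_{i-2},\dots,\kappa_{i-f+1}$ in turn. Each of these changes is of the type just treated, and moves the unique index down by one. All coordinates except $\kappa_{i}$ have now changed, and the second step takes us to the required class.
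\end{proof}

Together with \cite{bre03} and \cite[\S19]{bp12}, this shows that the Serre weights of a generic irreducible $\rho$ form the socle of an irreducible admissible supersingular representation for every $p$-adic field $F$.

\begin{example}
Let $f=1$, $e=2$ and $\mu=\mu_{0}$. Omitting determinant twists, the four Serre weights form the cycle
\[
\Sym^{\mu+1}\longrightarrow\Sym^{\mu-1}\longleftrightarrow\Sym^{p-\mu}\longrightarrow\Sym^{p-2-\mu}\longleftrightarrow\Sym^{\mu+1}.
\]
The double arrows are of the first kind. On their own they split $W(\rho)$ into two pairs, so arrows of the second kind are needed.
\end{example}

\section{Arbitrary socles}
We now take $F=\Fq((\varpi))$, and let $S$ be any non-zero finite sum of weights satisfying (a), (b) and (c). Fix a partial gluing on $V$ as in Lemma \ref{conditions}. All gluings in this section extend it.

\begin{lemma}\label{nilpotent}
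For any gluing, every vector of $\Omega$ is killed by a power of $U$.
\end{lemma}
\begin{proof}
In characteristic $p$ the Teichm\"uller map is additive. Hence
\[
(u([\lambda]+\varpi b)-1)U=U(u(b)-1)\qquad(\lambda\in\Fq,\ b\in\OO).
\]
Let $\mathfrak n$ be the augmentation ideal of $k[u(\OO)]$, and let $x\in\Omega$. The space $\mathfrak nx$ is finite-dimensional. If $U^{m}$ kills it, the identity above shows that $U^{m}x$ is fixed by $u(\OO)$. By induction on the least power of $\mathfrak n$ killing $x$, we are reduced to the case $x\in\Omega^{u(\OO)}$. On this space, $U$ commutes with the pro-$p$ group of diagonal matrices in $I(1)$. So the same induction reduces us to the case where $x$ is fixed by all upper triangular matrices in $I(1)$.

Then $x$ is fixed by $I_{m}=\{\mat{a}{b}{c}{d}\in I(1):c\in\varpi^{m}\OO\}$ for some $m\geq1$. If $m\geq2$, the matrices $u([\lambda])$ represent $I_{m-1}/tI_{m}t^{-1}$, so $Ux$ is fixed by $I_{m-1}$. Thus $U^{m-1}x\in V$. By (F1) and (F2), $UV$ lies in the sum of the $L_{\sigma}$ with $\dim\sigma>1$. On this sum, $U=T$ is nilpotent.
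\end{proof}

\begin{lemma}\label{characters}
For any gluing, any non-zero $G$-subrepresentation $\pi\subseteq\Omega$ and any weight $\sigma$ of $S$, the space $\pi_{\chi(\sigma)}$ is infinite-dimensional.
\end{lemma}
\begin{proof}
A smooth vector fixed by $u(F)$ is fixed by $\SL_{2}(F)$. If $\Omega^{\SL_{2}(F)}$ were non-zero, it would be a subrepresentation whose socle consists of characters $\eta$. This is impossible, since $\Pi L_{\eta}=L_{\St\otimes\eta}$. Hence $\Omega^{u(F)}=0$.

For $m\in\ZZ$, the augmentation ideal of $k[u(\varpi^{m}\Fq)]$ has generators $X_{m,0},\dots,X_{m,f-1}$, where $H$ acts by conjugation on $X_{m,i}$ through $\alpha^{p^{i}}$. These elements commute with each other, and no non-zero vector of $\Omega$ is killed by all of them. Take a non-zero $x\in\pi_{\chi_{0}}$, for some $\chi_{0}$. There are arbitrarily long products of the $X_{m,i}$ which do not kill $x$. In particular there is one with $q-1$ factors having the same index $i$. Its partial products show that $\pi_{\chi_{0}\alpha^{j}}\neq0$ for all $j$. By (a), $\chi(\sigma)$ is one of these characters.

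Finally, $\pi_{\chi(\sigma)}$ is stable under $t^{\pm1}$. If it were finite-dimensional, it would be fixed by an open subgroup of $u(F)$ and by all its conjugates under powers of $t$, hence by $u(F)$.
\end{proof}

Given a partial gluing on $E$ and a vector $y\in V$, let $Y_{E}(y)$ be the smallest $K$-stable subspace $Y$ containing $y$ such that $\Pi(Y\cap E)\subseteq Y$. It lies in the $K$-span of $E$. It also lies in the $G$-subrepresentation generated by $y$, for \emph{every} gluing extending the given one on $E$.

\begin{lemma}\label{enlarge}
Let $\Pi$ be a gluing, $E_{0}\supseteq V$ a finite-dimensional $N$-stable subspace, and $0\neq y\in V$. Suppose that the $G$-subrepresentation $\pi$ generated by $y$ does not contain $S$. Then there is a gluing $\Pi'$, equal to $\Pi$ on $E_{0}$, for which $y$ generates a subrepresentation $\pi'$ with $\pi'\cap V\supsetneq\pi\cap V$.
\end{lemma}
\begin{proof}
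Choose $\sigma$ with $L_{\sigma}\not\subseteq\pi$, and put $\chi=\chi(\sigma)$ and $Y_{E}=Y_{E}(y)$. Let $E\supseteq E_{0}$ be finite-dimensional and $N$-stable. A \emph{step} from $E$ is an $H$-eigenvector $x\in Y_{E}\setminus E$ which is fixed by $I(1)$ modulo $E$. Taking this step means replacing $E$ with $E^{+}=E+kx+k\Pi x$.

Finitely many steps lead from $E$ to a space containing $Y_{E}$. Repeating this, we get a sequence of steps along which the union of the $Y_{E}$ is stable under $K$ and $\Pi$, and is contained in the union of the $E$. The former union is therefore $\pi$. We call such a sequence \emph{exhaustive}. Steps add only vectors of $\pi$, so after finitely many steps of an exhaustive sequence starting from $E_{0}$ we have
\begin{equation}\label{saturated}
\pi\cap E\subseteq Y_{E}.
\end{equation}
Any further step preserves this inclusion, and we assume it from now on.

We first find a vector of character $\chi$ in $Y_{E}\setminus E$. The space $Y_{E}$ is stable under $s$, and $Y_{E}\cap E$ is stable under $\Pi$. So $\chi$ and $\chi^{s}$ have the same multiplicity in $Y_{E}/(Y_{E}\cap E)$. If this multiplicity were zero all along an exhaustive sequence, no step would enlarge $E_{\chi}$, contrary to Lemma \ref{characters}. So after finitely many steps there is an $x\in Y_{E}\setminus E$ of character $\chi$.

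Next we find a relation. Continue along an exhaustive sequence up to the last $E$ not containing $x$. Then $x$ is fixed by $I(1)$ modulo $E$, so it is itself a step from $E$. Take this step. The vector $Ux$ lies in $Y_{E^{+}}$ and has character $\chi$. If $Ux\notin E^{+}$, repeat the procedure with $(E^{+},Ux)$ in place of $(E,x)$. By Lemma \ref{nilpotent}, the repetition stops. We obtain a space $E$ satisfying (\ref{saturated}) and a step $x$ from $E$, of character $\chi$, such that
\[
T_{s}\Pi x=w+\beta x+\gamma\Pi x\qquad\text{with }w\in\pi\cap E\text{ and }\beta,\gamma\in k .
\]

Apply Lemma \ref{perturb} to $E\subseteq E^{+}$. It gives a gluing with $\Pi'x=\Pi x+z$, where $z=\varphi(\Pi x)-\Pi\varphi(x)\in V$. The new subrepresentation $\pi'$ contains $Y_{E}$. Hence it contains $x$ and $\pi\cap E$, and in particular $w$ and $\pi\cap V$. It also contains
\[
T_{s}\Pi'x-w-\beta x-\gamma\Pi'x=(T_{s}-\gamma)z .
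\]
It remains to choose $\varphi$ so that $\pi'$ contains a vector of $V$ outside $\pi$.

Suppose that $\sigma$ is regular. Then $x$ and $\Pi x$ are independent modulo $E$, so $z\in V_{\chi^{s}}$ is arbitrary. Comparing characters, we may take $\gamma=0$. As $T_{s}V_{\chi^{s}}=L_{\sigma}\not\subseteq\pi$, we are done.

Suppose that $\sigma$ is $\eta$ or $\St\otimes\eta$. Since $\Pi$ exchanges $L_{\eta}$ and $L_{\St\otimes\eta}$, neither space lies in $\pi$. If $x$ and $\Pi x$ are independent modulo $E$, then $z\in V_{\chi}$ is arbitrary, and $(T_{s}-\gamma)V_{\chi}$ contains one of these two spaces by (F2). Otherwise, $\Pi x-\epsilon x\in\pi\cap E$ for a sign $\epsilon$, and $\pi'$ contains $z=(\epsilon-\Pi)\varphi(x)$ itself. Take $\varphi(x)\in L_{\eta}\setminus\pi$. The $L_{\eta}$-component of $z$ is $\epsilon\varphi(x)$, and $\pi\cap V_{\chi}$ is stable under the projection to $L_{\eta}$ by (F2). So $z\notin\pi$.
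\end{proof}

\begin{theorem}\label{classification}
Let $F$ be a local field of characteristic $p>2$. A non-zero finite sum of weights is the socle of an irreducible admissible supersingular representation of $\GL_{2}(F)$ if and only if it satisfies conditions (a), (b) and (c) of Lemma \ref{conditions}.
\end{theorem}
\begin{proof}
Necessity is part of Lemma \ref{conditions}. For sufficiency, enumerate the non-zero vectors of the spaces $L_{\sigma}$ as $y_{1},y_{2},\dots$; this is possible because $k$ is countable. Starting from $E_{0}=V$, we construct partial gluings on finite-dimensional spaces $E_{1}\subseteq E_{2}\subseteq\cdots$, each extending the previous one, such that
\[
\Omega^{K(n)}\subseteq E_{n}\qquad\text{and}\qquad S\subseteq Y_{E_{n}}(y_{n}).
\]
Given $E_{n-1}$, extend its partial gluing to a gluing. After at most $\dim V$ applications of Lemma \ref{enlarge}, we obtain a gluing, unchanged on $E_{n-1}$, for which $y_{n}$ generates a subrepresentation containing $S$. That subrepresentation is the union of the $Y_{E}(y_{n})$ over the finite-dimensional $N$-stable spaces $E\supseteq V$. So any sufficiently large such $E$ can serve as $E_{n}$.

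The union of these partial gluings is a gluing to which Lemma \ref{extension} (2) applies. The resulting irreducible admissible representation has socle $S$, and it is supersingular by (F3).
\end{proof}

For a multiplicity-free socle, the proof uses only a finite quotient of $K$. It can therefore be transferred to close local fields.

\begin{corollary}\label{closefields}
For each odd prime power $q$ there is an integer $e_{0}$ such that the following holds for every $p$-adic field $F$ with residue field $\Fq$ and $e\geq e_{0}$.
\begin{enumerate}
\item A non-zero multiplicity-free sum of weights is the socle of an irreducible admissible supersingular representation of $\GL_{2}(F)$ if and only if it satisfies (a), (b) and (c).
\item For every irreducible $\rho$, generic or not, $\bigoplus_{\sigma\in W(\rho)}\sigma$ is such a socle.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) There are finitely many multiplicity-free $S$, so we may fix one satisfying the three conditions. Each $L_{\sigma}$ has dimension at most one. Hence the proof of Theorem \ref{classification} gives, over $\Fq((\varpi))$, a partial gluing on a finite-dimensional space $E$ such that $S\subseteq Y_{E}(y)$ for all non-zero $y$ in every $L_{\sigma}$. Choose $n$ with $E\subseteq\Omega^{K(n)}$.

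If $e\geq n+1$, then $\OO/\varpi^{n+1}\cong\Fq[\varpi]/\varpi^{n+1}$. This identifies the groups $K/K(n+1)$ for the two fields. It thus identifies the spaces $\Omega^{K(n+1)}$, which are injective envelopes of $S$ over these finite groups. For $g\in I$, the class of $\Pi g\Pi^{-1}$ modulo $K(n)$ depends only on the class of $g$ modulo $K(n+1)$. So the same involution of $E$ is a partial gluing for $F$, with the same spaces $Y_{E}(y)$ and the same operators $T$. We conclude by Lemma \ref{extension} and (F3).

(2) We may assume $e_{0}\geq p+1$. Take $h_{i}=r_{i}+2-e+2x_{i}$ with $0\leq x_{i}\leq p$. Then $\sum x_{i}p^{i}$ takes every value modulo $q+1$. So (\ref{recipe}) can be solved exactly when $n\equiv\sum(a_{i}+b_{i}+e)p^{i}\pmod{q-1}$. Thus $W(\rho)$ consists of all the weights with a given central character, and their sum satisfies (a), (b) and (c).
\end{proof}

\begin{remark}\label{open}
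Conditions (a), (b) and (c) are not sufficient for $F=\Qp$, where supersingular socles have length two \cite{bre03}. We do not know whether they are sufficient for every other $p$-adic field; the proof of Lemma \ref{nilpotent} fails there because the Teichm\"uller map is not additive. We also give no explicit value for $e_{0}$. The question on Serre weights is thus left open here for non-generic $\rho$ when $e<e_{0}$, and for $p=2$.
\end{remark}

\end{document}
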